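\documentclass[reprint,aps,pra]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Optimal Witnesses for Higher-Order Nonclassical Kernels in Continuous Variable Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When data are encoded by displacing a classical state of light, the normalized quantum kernel is at least $e^{-|x-x'|^2}$ [Ghobadi, arXiv:2105.05990]. We show that this witness is one consequence of a majorization law for the whole spectrum of $\rho^{1/2}D(x)\rho^{1/2}$. The law settles the case of the higher-order kernels $\tr(\rho^n(x)\rho^n(x'))$, which that work left open. For any number of modes and every real $n\geq1$, the normalized kernel of a classical state is at least $e^{-n|x-x'|^2}$, and this bound is optimal. A companion inequality for $n$-point correlations shows that virtual distillation of $n$ copies of classical light squeezes a quadrature variance by at most a factor $n$. Finally, we construct a Wigner-positive state that has exactly the kernel of a classical state and no advantage in displacement sensing, yet violates the $n=2$ witness by an arbitrarily large factor.
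\end{abstract}
\maketitle

A quantum kernel method uses a quantum device to estimate overlaps between data-encoding states and leaves the training to a classical computer~\cite{SK,Havlicek}. Any gain over classical learning must therefore be visible in the kernel~\cite{Huang}. This raises the question of which kernels can be produced without quantum resources.

For light the question is precise, since the classical states are the mixtures of coherent states~\cite{GS}. Photonic kernels have been studied through their stellar rank~\cite{Henderson} and through the role of phase-space negativity in the cost of estimating them~\cite{Chabaud}. Starting from the phase-space inequalities of Refs.~\cite{BA,BAS}, Ghobadi~\cite{Ghobadi} obtained a witness at the level of the kernel. For displacement encoding it states that every classical state obeys
\begin{equation}\label{old}
\tr(\rho(x)\rho(x'))\geq e^{-|x-x'|^2}\tr\rho^2 .
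\end{equation}

Several other criteria are determined by the same kernel. The Hilbert-Schmidt resolution of Rivas and Luis~\cite{RL08} and the quadrature coherence scale~\cite{QCS,Hertz} measure its curvature at the origin, and Vogel's criterion~\cite{Vogel} bounds its Fourier transform. The Fisher information criterion~\cite{QFI} uses the curvature of the fidelity instead. There are also complete hierarchies of tests on phase-space functions~\cite{RV,BAS}, as well as multicopy tests of moments and of Wigner negativity~\cite{Arnhem,Chakrabarty}. To our knowledge, none of these works bounds the kernels considered next.

Reference~\cite{Ghobadi} closes by proposing the encoding $x\to\rho^n(x)$ and asking for the corresponding witness. Powers of a state are also what virtual cooling and virtual distillation give access to~\cite{VD}, and for bosons they can be probed with linear optics and photon counting~\cite{Daley,Finocchiaro}. The obstacle is that a power of a classical state need not be classical, so Eq.~(\ref{old}) cannot be applied to it.

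In this paper we strengthen Eq.~(\ref{old}) to a majorization law, Eq.~(\ref{main}). From it we derive the optimal witness for kernels of every order, Eq.~(\ref{power}). The same method gives a bound on $n$-point correlations, Eq.~(\ref{multi}). We work out the consequences for parameter estimation and for the feature space. We then show that the new witness detects a state that no test of the ordinary displacement kernel can detect.

{\it Supervised machine learning.} A positive semidefinite kernel $K$ defines a space of hypotheses, its reproducing kernel Hilbert space $\mathcal R_K$. Given data points $x_i$ with labels $\bm\ell$, the least squared norm of a hypothesis that fits the labels is $\bm\ell^T\mathbf K^{-1}\bm\ell$, where $\mathbf K_{ij}=K(x_i,x_j)$. This quantity enters the usual generalization bounds~\cite{Huang}. If $\Gamma-K$ is a positive semidefinite kernel, then $\mathcal R_K\subseteq\mathcal R_\Gamma$, and the inclusion does not increase norms~\cite{Aronszajn}.

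{\it Quantum machine learning.} We consider $N$ modes and encode $x\in\mathbb C^N$ as $\rho(x)=D(x)\rho D(x)^\dagger$, with $D(x)=e^{x\cdot a^\dagger-\bar x\cdot a}$. The kernel of order $n$ depends only on $x-x'$, so we set $x'=0$ and write
\begin{equation}
K^{(n)}_\rho(x)=\tr(\rho^n\rho^n(x)),\qquad K_\rho=K^{(1)}_\rho .
\end{equation}
For integer $n$ it is the expectation value of a cyclic shift on $2n$ copies. We denote the eigenvalues of $\rho$ by $\lambda=(\lambda_1\geq\lambda_2\geq\dots)$, and put $\sigma_n=\rho^n/\tr\rho^n$ for $n\geq1$.

Our central object is the operator
\begin{equation}
T(x)=\rho^{1/2}D(x)\rho^{1/2}.
\end{equation}
Its trace is the characteristic function $\chi_\rho(x)=\tr\rho D(x)$. Its Schatten norms give the kernel, $\|T(x)\|_2^2=K_\rho(x)$, and the Uhlmann fidelity, $\|T(x)\|_1^2=F(\rho,\rho(x))$.

{\it Nonclassicality in phase space.} A state is classical if $\rho=\int dP(\alpha)|\alpha\rangle\langle\alpha|$ for a probability measure $P$. We make no assumption on its energy or rank.

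We use the following standard facts~\cite{Bhatia,Araki}. For nonincreasing nonnegative sequences, write $u\prec v$ if
\begin{equation}
\prod_{j=1}^k u_j\leq\prod_{j=1}^k v_j\quad\text{for every }k .
\end{equation}
This is weak log-majorization, and it implies $\sum_ju_j^p\leq\sum_jv_j^p$ for all $p>0$. For a compact operator $A$, let $s(A)$ list the singular values and $|\mu(A)|$ the moduli of the eigenvalues, in decreasing order, with multiplicity and padded with zeros. Products and powers of sequences are taken termwise. The inequalities of Weyl, Horn and Araki read, respectively,
\begin{align}
|\mu(A)|&\prec s(A),\label{weyl}\\
s(AB)&\prec s(A)s(B),\label{horn}\\
s(A^{1/2}B^{1/2})^n&\prec s(A^{n/2}B^{n/2}),\label{araki}
\end{align}
the last one for $A,B\geq0$ and real $n\geq1$.

First let $\rho=\sum_{i=1}^m p_i|\alpha_i\rangle\langle\alpha_i|$, with distinct $\alpha_i$ and $p_i>0$. Define $V$ on $\mathbb C^m$ by $Ve_i=\sqrt{p_i}|\alpha_i\rangle$, so that $\rho=VV^\dagger$. Distinct coherent states are linearly independent, so $V=\rho^{1/2}J$ with $J$ an isometry onto the support of $\rho$. The Gram matrix $G=V^\dagger V=J^\dagger\rho J$ therefore has eigenvalues $\lambda$, and $V^\dagger D(x)V=J^\dagger T(x)J$ represents $T(x)$.

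Normal ordering gives
\begin{equation}
\langle\alpha|D(x)|\alpha'\rangle=e^{-|x|^2/2}\,e^{x\cdot\bar\alpha}\,\langle\alpha|\alpha'\rangle\,e^{-\bar x\cdot\alpha'} .
\end{equation}
Introduce the diagonal matrices
\begin{equation}
M_x=\mathrm{diag}(e^{\mathrm{Re}\,x\cdot\bar\alpha_i}),\qquad U_x=\mathrm{diag}(e^{i\,\mathrm{Im}\,x\cdot\bar\alpha_i}).
\end{equation}
They all commute, $U_x$ is unitary, and $M_xM_y=M_{x+y}$. With $G_x=M_xGM_x^{-1}$ we obtain
\begin{equation}\label{factor}
J^\dagger T(x)J=e^{-|x|^2/2}\,U_xG_xU_x .
\end{equation}
Up to phases and a scalar, a displacement thus conjugates the Gram matrix by an exponential weight, a device familiar from Combes-Thomas estimates~\cite{CT}.

We read Eq.~(\ref{factor}) in two ways. First, $s(T(x))=e^{-|x|^2/2}s(G_x)$. Since $G_x$ is similar to $G$, Eq.~(\ref{weyl}) gives $\lambda\prec s(G_x)$. Second, the matrix in Eq.~(\ref{factor}) is similar to $e^{-|x|^2/2}U_xGU_x$, whose singular values are $e^{-|x|^2/2}\lambda$. Applying Eq.~(\ref{weyl}) to this matrix bounds the eigenvalues of $T(x)$.

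To pass to a general $P$, note that $\alpha\mapsto|\alpha\rangle\langle\alpha|$ is bounded and continuous in trace norm. Hence $\rho$ is a trace-norm limit of finite mixtures $\rho_m$. The Powers-St\o rmer inequality $\|\rho_m^{1/2}-\rho^{1/2}\|_2^2\leq\|\rho_m-\rho\|_1$~\cite{PS} shows that the operators $T(x)$ converge in trace norm. Singular values and eigenvalues of compact operators are continuous under norm convergence~\cite{GK}, so the inequalities hold in the limit.

This proves our main result. {\it For every classical state and every $x\in\mathbb C^N$,}
\begin{equation}\label{main}
\boxed{\;|\mu(T(x))|\ \prec\ e^{-|x|^2/2}\,\lambda\ \prec\ s(T(x)).\;}
\end{equation}
Both relations are equalities for coherent states.

Summing the left relation gives Vogel's criterion $|\chi_\rho(x)|\leq e^{-|x|^2/2}$. The right relation gives
\begin{equation}\label{schatten}
\|T(x)\|_p\geq e^{-|x|^2/2}\|\rho\|_p,\qquad 0<p\leq\infty .
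\end{equation}
The case $p=2$ is Eq.~(\ref{old}), and $p=1$ is the known shot-noise bound on the fidelity. For $p=2n$ we obtain the multicopy witness $\tr[(\rho\,\rho(x))^n]\geq e^{-n|x|^2}\tr\rho^{2n}$.

The right relation also has a three-point form. Since
$G_{x-y}^\dagger G_{x+y}=M_yG_x^\dagger G_xM_y^{-1}$
has eigenvalues $s(G_x)^2$, Eqs.~(\ref{weyl},\ref{horn}) give $s(G_x)^2\prec s(G_{x+y})s(G_{x-y})$. Restoring the Gaussian factors and taking the limit as before, every classical state obeys
\begin{equation}\label{three}
e^{-|y|^2}s(T(x))^2\prec s(T(x+y))\,s(T(x-y)).
\end{equation}
Raise both sides to the power $p/2$, sum, and apply the Cauchy-Schwarz inequality. This gives
\begin{equation}\label{threep}
\|T(x+y)\|_p\|T(x-y)\|_p\geq e^{-|y|^2}\|T(x)\|_p^2 .
\end{equation}
In particular, $e^{|x|^2}F(\rho,\rho(x))$ is log-convex. For $p=2$, Eq.~(\ref{threep}) can also be obtained by applying the inequality of Refs.~\cite{BA,BAS} to the difference mode of two copies.

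{\it Higher-order kernels.} Put $T_n(x)=\rho^{n/2}D(x)\rho^{n/2}$, so that $K_\rho^{(n)}(x)=\|T_n(x)\|_2^2$. For $n\geq1$, apply Eq.~(\ref{araki}) with $A=\rho$ and $B=\rho(x)$, and combine it with Eq.~(\ref{main}):
\begin{equation}\label{powermaj}
e^{-n|x|^2/2}\lambda^n\prec s(T(x))^n\prec s(T_n(x)).
\end{equation}
For $0<n<1$, write $T(x)=\rho^{(1-n)/2}T_n(x)\rho^{(1-n)/2}$. Equations~(\ref{horn},\ref{main}) give $e^{-|x|^2/2}\lambda\prec\lambda^{1-n}s(T_n(x))$. Dividing by the products of the nonzero $\lambda_j^{1-n}$ yields $e^{-|x|^2/2}\lambda^n\prec s(T_n(x))$.

Summing squares, we arrive at the witness sought in Ref.~\cite{Ghobadi}. {\it For every real $n>0$, every classical state with $\tr\rho^{2n}<\infty$, and all $x,x'\in\mathbb C^N$,}
\begin{equation}\label{power}
\boxed{\;\tr(\rho^n(x)\rho^n(x'))\geq e^{-\max(1,n)|x-x'|^2}\,\tr\rho^{2n}.\;}
\end{equation}
The trace condition is automatic for $n\geq1/2$. For $n\leq1$ coherent states attain the bound. For $n>1$ it is approached by the squeezed thermal states given in the examples. Thus, for each $n$, $N$ and $x$, the exponential in Eq.~(\ref{power}) is the exact infimum of $K^{(n)}_\rho(x)/K^{(n)}_\rho(0)$ over classical states.

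The argument also covers encoding in the strength of squeezing. For one mode,
$S=e^{r(a^2-a^{\dagger2})/2}=e^{-ta^{\dagger2}/2}A_r\,e^{ta^2/2}$,
where $t=\tanh r$ and $A_r=(\cosh r)^{-a^\dagger a-1/2}\geq0$. Let $MU$ be the polar form of $\mathrm{diag}(e^{-t\bar\alpha_i^2/2})$. Then $V^\dagger SV=UM(V^\dagger A_rV)M^{-1}U$, which has the structure of Eq.~(\ref{factor}). Hence $s(\rho^{1/2}A_r\rho^{1/2})\prec s(\rho^{1/2}S\rho^{1/2})$ for classical states, and Eq.~(\ref{araki}) gives
\begin{equation}
\tr(\rho^nS\rho^nS^\dagger)\geq\tr\big[(\rho^{1/2}A_r\rho^{1/2})^{2n}\big],\qquad n\geq1 .
\end{equation}

{\it Multipoint correlations.} Now let $n$ be a positive integer. Take $y_1,\dots,y_n\in\mathbb C^N$ with mean $z$, and set
$C=\tr[\rho D(y_1)\cdots\rho D(y_n)]=\tr[T(y_1)\cdots T(y_n)]$.
For a finite mixture, insert Eq.~(\ref{factor}) and conjugate the whole product by $M_{-z}$, which leaves the trace unchanged:
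\begin{equation}
C=e^{-\sum_j|y_j|^2/2}\,\tr\prod_{j=1}^n U_{y_j}G_{y_j-z}U_{y_j}.
\end{equation}
H\"older's inequality gives $\|T(y)\|_n\leq\|\rho\|_n$, so $\|G_y\|_n\leq e^{|y|^2/2}\|\rho\|_n$. Apply H\"older's inequality again to the product, and use $\sum_j|y_j|^2-\sum_j|y_j-z|^2=n|z|^2$. Both sides are continuous in trace norm, so {\it every classical state obeys}
\begin{equation}\label{multi}
\big|\tr[\rho D(y_1)\cdots\rho D(y_n)]\big|\leq e^{-|y_1+\dots+y_n|^2/2n}\tr\rho^n .
\end{equation}
Keeping only one $y_j$ nonzero gives an $n$-copy version of Vogel's criterion,
\begin{equation}\label{vogeln}
|\chi_{\sigma_n}(\xi)|\leq e^{-|\xi|^2/2n}.
\end{equation}

{\it Parameter estimation.} Suppose that a classical probe is purified to $\sigma_n$ before an unknown displacement is estimated. Summing the squares and the first powers in Eq.~(\ref{powermaj}) gives, for real $n\geq1$,
\begin{equation}\label{metro}
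\frac{K_{\sigma_n}(x)}{\tr\sigma_n^2}\geq e^{-n|x|^2},\qquad F(\sigma_n,\sigma_n(x))\geq e^{-n|x|^2}.
\end{equation}
The right-hand side is the value for $n$ independent coherent probes. The quantum Fisher information of $\sigma_n$ is therefore at most $n$ times its shot-noise value.

Let $X=a+a^\dagger$ and $Y=-i(a-a^\dagger)$ be the quadratures of any mode, with vacuum variance $1$. Since $D(it)=e^{itX}$, expanding Eq.~(\ref{vogeln}) to second order gives, for integer $n$,
\begin{equation}\label{var}
\mathrm{Var}_{\sigma_n}X\geq 1/n .
\end{equation}
Squeezing seen after $n$-copy virtual distillation thus certifies a nonclassical source if it exceeds $10\log_{10}n$~dB. The first example below shows that any smaller amount can come from classical light.

If $\lambda_1>\lambda_2$, then $\sigma_n$ tends to the leading eigenvector $\psi$ as $n\to\infty$. This limit is controlled by Eq.~(\ref{schatten}) with $p=\infty$. Put $R=\lambda_2+(\lambda_1-\lambda_2)|\psi\rangle\langle\psi|\geq\rho$ and $\kappa=|\langle\psi|D(x)|\psi\rangle|$. Then
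\begin{equation}
\lambda_1e^{-|x|^2/2}\leq\|T(x)\|_\infty\leq\|R^{1/2}R(x)^{1/2}\|_\infty .
\end{equation}
The last operator equals $\lambda_2$ on the complement of a plane containing $\psi$ and $D(x)\psi$. On that plane its singular values satisfy $s_1s_2=\lambda_1\lambda_2$ and $s_1^2+s_2^2=2\lambda_1\lambda_2+(\lambda_1-\lambda_2)^2\kappa^2$. Its norm is therefore $s_1$, and $(\lambda_1-\lambda_2)\kappa=s_1-\lambda_1\lambda_2/s_1$. This expression increases with $s_1$, so
\begin{equation}
\kappa\geq\frac{\lambda_1e^{-|x|^2/2}-\lambda_2e^{|x|^2/2}}{\lambda_1-\lambda_2}.
\end{equation}
For $x=it$ we have $1-\kappa^2=\mathbb E[1-\cos t(q-q')]$, where $q,q'$ are independent outcomes of $X$ in $\psi$. Fatou's lemma as $t\to0$ gives
\begin{equation}\label{gap}
\mathrm{Var}_\psi X\leq\frac{\lambda_1+\lambda_2}{\lambda_1-\lambda_2},
\end{equation}
and likewise for every other quadrature.

{\it Data distribution in feature space.} For the feature map $x\to\sigma_n(x)$ of a classical state, Eq.~(\ref{metro}) limits the distance between data points:
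\begin{equation}
\|\sigma_n(x)-\sigma_n(x')\|_2^2\leq2\tr\sigma_n^2\,\big(1-e^{-n|x-x'|^2}\big).
\end{equation}

For integer $n$, Eq.~(\ref{vogeln}) also limits the hypotheses that can be learned. By Parseval's identity, for any points $x_j$ and real $c_j$,
\begin{multline}\label{parseval}
\sum_{i,j}c_ic_jK_{\sigma_n}(x_i-x_j)\\
=\int\frac{d^{2N}\xi}{\pi^N}|\chi_{\sigma_n}(\xi)|^2\Big|\sum_jc_je^{2i\,\mathrm{Im}\,\xi\cdot\bar x_j}\Big|^2 .
\end{multline}
Replacing $|\chi_{\sigma_n}|^2$ by its upper bound $e^{-|\xi|^2/n}$ gives the same quadratic form for the Gaussian kernel
\begin{equation}
\Gamma_n(x,x')=n^Ne^{-n|x-x'|^2}.
\end{equation}
Hence $\Gamma_n-K_{\sigma_n}$ is positive semidefinite. Every hypothesis available to classical light at order $n$ belongs to $\mathcal R_{\Gamma_n}$, with no larger norm. In particular, $\bm\ell^T\bm\Gamma_n^{-1}\bm\ell\leq\bm\ell^T\mathbf K^{-1}\bm\ell$ for all distinct data points and all labels. The two kernels are normalized here to the same integral $\pi^N$, and their diagonals differ in general.

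{\it Examples.} We use one mode. Let $\gamma_{v,L}$ be the centered Gaussian state with uncorrelated quadratures of variances $v$ for $X$ and $L$ for $Y$. It exists for $vL\geq1$ and is classical if and only if $v,L\geq1$. Its normalized kernel and its fidelity with a displaced copy are both equal to~\cite{Scutaru}
\begin{equation}\label{gauss}
\exp\big[-(\mathrm{Re}\,x)^2/v-(\mathrm{Im}\,x)^2/L\big].
\end{equation}

{\it Squeezed thermal state.} The classical state $\rho=\gamma_{1,\coth^2\beta}$ is obtained by squeezing the thermal state proportional to $e^{-2\beta a^\dagger a}$, whose variances are $\coth\beta$. Taking the $n$th power replaces $\beta$ by $n\beta$ and leaves the squeezing unchanged. The variance of $X$ in $\sigma_n$ is therefore
\begin{equation}
v_n=\frac{\tanh\beta}{\tanh n\beta}\ \longrightarrow\ \frac1n\qquad(\beta\to0).
\end{equation}
For $n>1$ we have $v_n<1$, so $\sigma_n$ is squeezed and violates Eq.~(\ref{old}), although $\rho$ is classical.

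For real $x$, Eq.~(\ref{gauss}) gives $K^{(n)}_\rho(x)/K^{(n)}_\rho(0)=e^{-x^2/v_n}$, and $|\chi_{\sigma_n}(it)|=e^{-v_nt^2/2}$. Letting $\beta\to0$ proves that Eqs.~(\ref{power}) and (\ref{multi})--(\ref{var}) are optimal. For $N$ modes, place this state in the mode along $x$ and the vacuum in the others. The leading eigenvector of $\rho$ has $\mathrm{Var}\,Y=\coth\beta$ and $\lambda_2/\lambda_1=e^{-2\beta}$, so it attains the bound (\ref{gap}).

{\it Single photon.} After transmission $\eta$ the state is $(1-\eta)|0\rangle\langle0|+\eta|1\rangle\langle1|$, and
\begin{equation}
e^{|x|^2}K_\rho(x)=\tr\rho^2+2\eta(1-2\eta)|x|^2+\eta^2|x|^4 .
\end{equation}
Equation~(\ref{old}) is violated only for $\eta>1/2$~\cite{Ghobadi}. Now take $p=2$ and $y=x$ in Eq.~(\ref{threep}). After squaring and removing the Gaussian factors, the left side grows as $|x|^4$ and the right side as $|x|^8$. Three kernel values therefore reveal the photon for every $\eta>0$, although the violation is very small when $\eta$ is small.

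{\it A nonclassical state with a classical kernel.} Fix a real $x\neq0$ and $\epsilon>0$. We construct a mixture $\rho$ of Gaussian states, of finite energy, with three properties:
\begin{itemize}
\item[(i)] $K_\rho=K_{\rho'}$ identically, for a classical state $\rho'$;
\item[(ii)] $F(\rho,\rho(z))\geq e^{-|z|^2}$ for every $z\in\mathbb C$;
\item[(iii)] $K^{(2)}_\rho(x)<\epsilon K^{(2)}_\rho(0)$.
\end{itemize}
The idea is to put a sharp peak on a broad background. The peak dominates $\tr\rho^4$, but a change of Fourier phases, which the kernel cannot see, spreads it into the background.

Let $g_v$ be the centered normal density of variance $v$, and let a hat denote the Fourier transform. For a probability density $h$, define $\rho[h]$ in the eigenbasis of $X$ by
\begin{equation}\label{rhoh}
\langle q|\rho[h]|q'\rangle=h\Big(\frac{q+q'}{2}\Big)e^{-L(q-q')^2/8}.
\end{equation}
If $h=w*g_v$ with $w\geq0$ and $vL\geq1$, this is a mixture of displaced copies of $\gamma_{v,L}$. Its Wigner function is the product of $h$ and $g_L$. By Eq.~(\ref{parseval}), its kernel depends on $h$ only through $|\hat h|$. The displacement $D(x)$ shifts $h$ by $2x$, and we write
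\begin{equation}
Q[h]=\frac{\int h(q)^2h(q-2x)^2dq}{\int h(q)^4dq}.
\end{equation}

For the peak, take a nonzero Schwartz function $b_0\geq0$ with $\hat b_0$ of compact support. Put $b(q)=b_0(q/\sqrt v)$ and $f=b*g_v$, so that $f(q)=(b_0*g_1)(q/\sqrt v)$. Then $Q[f]\to0$ as $v\to0$, and we fix $v<1$ with $Q[f]<\epsilon$. We can also write $f=\phi*g_1$, where $\phi$ is real and $\hat\phi=e^{(1-v)\xi^2/2}\hat b$ is smooth with compact support.

For the background, take
\begin{equation}
B(u)=\left[\frac{\sin^2(u/4)}{u^2}+\frac{\cos^2(u/4)}{(u-2\pi)^2}\right]^2 .
\end{equation}
Its Fourier transform is supported in $[-1,1]$, and $(|u|+2\pi)^{-4}\leq B(u)\leq C(1+|u|)^{-4}$. Here and below, $c$ and $C$ are positive constants independent of a large parameter $H$. Put $B_H(q)=B(q/H^3)$ and
\begin{equation}
h=\frac{B_H*g_2+Hf}{Z},\qquad Z=H^3\!\int\! B+H\!\int\! b .
\end{equation}
For $L\geq\max(2,1/v)$, the state $\rho=\rho[h]$ is a mixture of Gaussian states and has finite energy.

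To prove (i), choose a smooth odd function $\Theta$ that vanishes on $[-1,1]$ and equals $u^2$ for $u\geq2$. Define
\begin{equation}
\theta(\xi)=H^{-15/4}\Theta(H^3\xi),\qquad \hat\phi_H=e^{i\theta}\hat\phi .
\end{equation}
The function $\phi_H$ is real because $\theta$ is odd. Since $\theta$ vanishes on the support of $\hat B_H$, the function
\begin{equation}
h'=Z^{-1}(B_H*g_1+H\phi_H)*g_1
\end{equation}
satisfies $\hat h'=e^{i\theta}\hat h$. It remains to show that $B_H*g_1+H\phi_H\geq0$.

We bound the Fourier integral for $\phi_H(q)$ in two ways. For $|\xi|\geq2H^{-3}$ its phase $\theta(\xi)+q\xi$ has second derivative $\pm2H^{9/4}$. Van der Corput's lemma~\cite{Stein} states that $|\int e^{i\Phi}u|\leq C\Lambda^{-1/2}(\|u\|_\infty+\|u'\|_1)$ on any interval where $|\Phi''|\geq\Lambda$. The two half-lines thus contribute $O(H^{-9/8})$, uniformly in $q$, and the interval between them contributes $O(H^{-3})$.

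Next, on the support of $\hat\phi$ we have $|\theta^{(k)}|\leq CH^{9k/4}$ for $1\leq k\leq4$. Four integrations by parts then give $|\phi_H(q)|\leq CH^9q^{-4}$. Together, these bounds yield
\begin{equation}
H|\phi_H(q)|\leq CH^{-1/8}\min\{1,H^{12}q^{-4}\}.
\end{equation}
The lower bound on $B$ gives $(B_H*g_1)(q)\geq c\min\{1,H^{12}q^{-4}\}$. For large $H$ the sum is therefore nonnegative. Then $\rho'=\rho[h']$ is a mixture of displaced copies of the classical state $\gamma_{1,L}$, and (i) follows from $|\hat h'|=|\hat h|$.

For (ii), note that $\rho$ consists of displaced copies of $\gamma_{v,L}$, with total weight $\omega=H\int b/Z=O(H^{-2})$, and displaced copies of $\gamma_{2,L}$. Joint concavity of $\sqrt F$, Eq.~(\ref{gauss}) and convexity of the exponential give
\begin{equation}
\sqrt{F(\rho,\rho(z))}\geq\exp\Big[-\frac{|z|^2}{2}\Big(\frac{1-\omega}{2}+\frac{\omega}{v}\Big)\Big].
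\end{equation}
This proves (ii) once $\omega\leq v/2$.

For (iii), observe that $\|B_H*g_2\|_4\leq H^{3/4}\|B\|_4$. Hence $Zh/H\to f$ in the $4$-norm, and $Q[h]<\epsilon$ for large $H$. Fix $H$ large enough for all three requirements, none of which involves $L$. By Eq.~(\ref{rhoh}),
\begin{equation}
K^{(2)}_\rho(x)=\int d^4q\prod_{j=1}^4h_j\Big(\frac{q_j+q_{j+1}}2\Big)e^{-L(q_j-q_{j+1})^2/8},
\end{equation}
where $q_5=q_1$, $h_1=h_2=h$ and $h_3=h_4=h(\cdot-2x)$.

Substitute $q_j=q_1+t_j/\sqrt L$ for $j=2,3,4$. The Gaussian factors become a fixed integrable weight in $t$. The integral over $q_1$ is at most $\|h\|_4^4$ by H\"older's inequality. As $L\to\infty$ it tends to $\int h(q)^2h(q-2x)^2dq$, since translations are continuous in the $4$-norm. Dominated convergence, applied at $x$ and at $0$, gives $K^{(2)}_\rho(x)/K^{(2)}_\rho(0)\to Q[h]<\epsilon$. This proves (iii) for large $L$.

For $\epsilon<e^{-2x^2}$ the state violates Eq.~(\ref{power}) and is nonclassical. By (i), it passes every valid test based on $K_\rho$, including Eq.~(\ref{old}), Vogel's criterion and the quadrature coherence scale. By (ii), it passes the Fisher information test for displacements. Its Wigner function is nonnegative, so negativity tests also miss it.

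{\it Discussion and conclusion.} We have shown that the kernel witness of Ref.~\cite{Ghobadi}, Vogel's criterion and the shot-noise bound on the fidelity all follow from one majorization law. This law gives the exact classical limit for displacement kernels of every order. Already at second order, the resulting witness detects nonclassicality that leaves no trace in the ordinary kernel.

The inequalities are necessary conditions, and we do not claim that they detect every nonclassical state. The last example is an existence proof. Its purity is small, and estimating the normalized kernel by cyclic-shift measurements takes of order $(\tr\rho^{2n})^{-2}$ runs at fixed additive accuracy.

Our proof uses the factorization (\ref{factor}), which we have for displacement and squeezing encodings. It does not cover phase rotations, for which the first-order witnesses of Refs.~\cite{Ghobadi,RL08} remain the available tools. Another direction is the extension to spin systems, where an analogue of the quadrature coherence scale has been found~\cite{Spin}.

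\end{document}
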